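\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}.\ }
\newenvironment{stm}[1]{\par\medskip\noindent{\bf #1.}\ \it}{\par\medskip}
\begin{document}

\title{EXOTIC AND M\"OBIUS-EQUIVARIANT QUANTIZATIONS OF LAURENT POLYNOMIALS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\F$ be a complex algebra of functions of $(p,q)$ with the Poisson bracket $\{F,G\}=F_pG_q-F_qG_p$. Write $\nu=i\hbar$, and let $\mu$ be the pointwise product. The {\it Moyal product} is
\begin{equation}\label{Moy}
F\star G=\mu\circ\exp\Big(\frac\nu2(\partial_p\otimes\partial_q-\partial_q\otimes\partial_p)\Big)(F\otimes G).
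\end{equation}

\hd{Definition 1} A {\it quantization} of a Poisson algebra $\F$ is an associative $\C[[\nu]]$-bilinear product
$F*G=FG+\sum_{k\ge1}\nu^kC_k(F,G)$ on $\F[[\nu]]$, with unit $1$, such that $C_1(F,G)-C_1(G,F)=\{F,G\}$. The $C_k$ are {\it arbitrary} bilinear maps. The quantization is {\it differential} if they are bidifferential operators, and {\it symmetric} if $C_k(F,G)=(-1)^kC_k(G,F)$. A {\it $\star$-product} is a symmetric differential quantization.

\hd{Definition 2} An {\it equivalence} of two quantizations is an isomorphism of $\C[[\nu]]$-algebras which is the identity modulo $\nu$.

\medskip
Ovsienko \cite{Ov} considered functions on $T^*M$, $\dim M=1$, which are Laurent polynomials in $p$. He constructed an ``exotic'' $\star$-product on them. His main theorems assert that it is not equivalent to (\ref{Moy}) and that it is the only M\"obius-equivariant deformation. He also posed the classification problem, conjectured that there are just two classes for $M=S^1$, and asked what happens in higher dimensions.

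The first assertion is incorrect. Maeda \cite{Ma} and Omori, Maeda, Miyazaki and Yoshioka \cite{OMMY} showed that the two products are equivalent over the line, and obtained uniqueness there under additional hypotheses. Differential quantizations of a symplectic manifold are classified by formal series in de Rham cohomology \cite{NT,De,BCG}, and continuous cochains give the same theory \cite{Gu,Pi}.

This paper treats Ovsienko's questions {\it with no regularity hypothesis on the product}. We give a complete invariant of all quantizations in dimension one. We show that truly exotic quantizations exist on the line, in the largest possible number. We show that none of them is M\"obius-equivariant, and we list all the equivariant ones. The two main ideas are to recover a quantization from the centralizer of one element, and to deduce continuity from equivariance.

The closest earlier results on equivariant products are the following. Cohen, Manin and Zagier \cite{CMZ} found a one-parameter family of products on modular forms. Yao \cite{Yao} proved that it exhausts the normalized graded products built from Rankin--Cohen brackets. Astashkevich and Brylinski \cite{AB} classified graded equivariant products of polynomials on minimal nilpotent orbits, and found the Casimir as the parameter for $sl_2$. We allow all integer weights and assume no grading, parity, locality or continuity.

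\section{Definition of the products}

\hd{2.1 Algebras of Laurent polynomials} Let $\F=R[p,1/p]$, where $R$ is one of
$$
C^\infty(\R),\qquad \mathrm{Hol}(\mathcal H),\qquad \C[q],\qquad C^\infty(S^1).
$$
Accordingly, $M$ is $\R$, the upper half-plane $\mathcal H$, $\C$, or $S^1=\R/2\pi\mathbb Z$. Put $z=q$ in the first three cases and $z=e^{iq}$ on $S^1$. For $f\in R$ and $x\in M$ there is a unique $f_x\in R$ with
\begin{equation}\label{Had}
f=f(x)+(z-z(x))f_x .
\end{equation}
Hence a $\C$-linear derivation of $R$ which kills $z$ is zero.

A linear map $\F\to\F$ is {\it continuous} if all its components $p^mR\to p^kR$ are continuous in the Fr\'echet topology. By Baire's theorem, only finitely many $k$ then occur for each $m$, so such maps can be composed. The same applies to bilinear maps. A series in $\nu$ is continuous if its coefficients are. For $R=\C[q]$ every map counts as continuous.

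\hd{2.2 The products $\star_c$} Let $c\in\nu\C[[\nu]]$ if $M=S^1$, and let $c=0$ otherwise. Define $\star_c$ by replacing $\partial_p$ in (\ref{Moy}) with
$$
D_c=(1+c/p)^{-1}\partial_p .
$$
The derivations $D_c$ and $\partial_q$ commute, so $\star_c$ is a differential quantization. It is the Moyal product in the coordinates $(p+c\log p,\,q)$.

\hd{2.3 Coefficient rings} Let $J=\prod_{x\in M}\C[[q-x]]$, with $\partial_q$ acting on each factor. Taylor expansion embeds $R$ in $J$. A {\it coefficient ring} is a $\nu$-adically closed $\C[[\nu]]$-subalgebra $B\subset J[[\nu]]$ such that
$$
z\in B,\qquad \partial_qB\subset B,\qquad B\cap\nu J[[\nu]]=\nu B,\qquad B/\nu B=R .
$$
The obvious example is $R[[\nu]]$.

Let $\A_{B,c}$ be the space of sums $\sum_m b_mp^m$, where $b_m\in B$ tends $\nu$-adically to $0$ as $|m|\to\infty$, with the product $\star_c$. A linear section $R\to B$ preserving $1$ identifies $\A_{B,c}$ with $\F[[\nu]]$. This gives a quantization whose class does not depend on the section.

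\hd{2.4 Equivariant products} The M\"obius algebra $\g\cong sl_2$ is spanned by $p,pq,pq^2$. On $S^1$ it is spanned by $p$ and $pe^{\pm iq}$. Whenever we discuss equivariance on $S^1$, we pass to the Darboux coordinates $(-ipe^{-iq},e^{iq})$ and call them $(p,q)$ again. All formulas then read as on the line.

Put $L_X=\{X,\cdot\}$. A quantization is {\it equivariant} if all $L_X$, $X\in\g$, are derivations of it. An equivalence is equivariant if it commutes with them.

Ovsienko's product $\widetilde\star$ is the Moyal product in the coordinates $(\xi,\eta)$ given by $p=\xi^2/2$, $q=\eta/\xi$ \cite[Proposition 1]{Ov}. It is differential, and it is equivariant because $\g$ consists of the quadratic forms in $\xi,\eta$.

For $\gamma\in\nu\C[[\nu]]$ and $m\in\mathbb Z$, define $s_j=s_j(m)\in\nu^j\C[[\nu]]$ by $s_0=1$ and
\begin{equation}\label{Rec}
2j(2j-2m-1)s_j=\frac{\nu^2}4(m-2j+2)(m-2j+1)s_{j-1}
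-\gamma\sum_{l=0}^{j-1}\Big(\frac\nu2\Big)^{2l}s_{j-1-l}.
\end{equation}
The factor $2j-2m-1$ is odd, so it never vanishes. Put
$$
S_\gamma(p^mf)=\sum_{j\ge0}s_j(m)\,p^{m-2j}f^{(2j)},\qquad
F\star^\gamma G=S_\gamma^{-1}(S_\gamma F\star S_\gamma G).
$$
The values $\gamma=-(\kappa-1)^2\nu^2/4$ correspond to the construction of \cite{CMZ} with parameter $\kappa$.

\section{Main theorems}

This section contains the statements. They are proved in Sections 4--7.

\hd{3.1 Classification}
\begin{stm}{Theorem 1}
Every quantization of $\F$ is equivalent to $\A_{B,c}$ for exactly one pair $(B,c)$. It is equivalent to a continuous quantization if and only if $B=R[[\nu]]$.
\end{stm}

The series $c$ is the analogue of the characteristic class of \cite{NT,De,BCG}. The invariant $B$ is invisible in the continuous theory. For $M\neq S^1$ all continuous quantizations are equivalent, which recovers the equivalence found in \cite{Ma,OMMY}.

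\begin{stm}{Corollary 1}
For $M=S^1$, every $\star$-product is equivalent to $\star_c$ for exactly one $c\in\nu^2\C[[\nu^2]]$, and all these $c$ occur. In particular, the conjecture of \cite[8.2]{Ov} is false.
\end{stm}

\hd{3.2 Non-equivalence} Let $\mathfrak c$ be the cardinality of the continuum.

\begin{stm}{Theorem 2}
If $R\ne\C[q]$, the quantizations of $\F$ form exactly $2^{\mathfrak c}$ classes, and so do the symmetric ones. The same holds for the algebras $\F^{(n)}$ of 3.4, and for $C^\infty(V)$ where $V$ is any connected symplectic manifold of positive dimension.
\end{stm}

Thus there are $2^{\mathfrak c}$ coefficient rings. Moreover, a regularity hypothesis is indispensable in the usual classification theorem, already on $\R^2$.

\hd{3.3 $sl_2$-equivariance}
\begin{stm}{Theorem 3}
The products $\star^\gamma$, $\gamma\in\nu\C[[\nu]]$, are equivariant. Every equivariant quantization of $\F$ is equivariantly equivalent to exactly one of them. In particular, it is equivalent to the Moyal product.

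The equivariant class of $\star^\gamma$ contains a differential quantization if and only if $\gamma=-\nu^2/16$. This is the class of $\widetilde\star$.
\end{stm}

So the two properties claimed for $\widetilde\star$ in \cite{Ov}, equivariance and non-equivalence to (\ref{Moy}), can each be achieved, but never together. The last assertion of the theorem is the correct form of the uniqueness statement of \cite{Ov}.

\hd{3.4 Multi-dimensional case} For $n\ge1$, put $Y=\R\mathrm P^{2n+1}$, $R=C^\infty(Y)$ and $p=|y|^2$, where $y\in\R^{2n+2}$. Then $\F^{(n)}=R[p,1/p]$ consists of the finite sums of smooth even functions on $\R^{2n+2}\setminus0$ which are homogeneous of even degree. It carries the Moyal product of $\R^{2n+2}$. Here $\g=sp_{2n+2}$ is the algebra of quadratic forms.

\begin{stm}{Theorem 4}
Every continuous quantization of $\F^{(n)}$ is equivalent to the Moyal product. Every equivariant quantization of $\F^{(n)}$ is continuous and is equivariantly equivalent to the Moyal product.
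\end{stm}

Together with Theorem 2, this answers the question of \cite[8.1]{Ov}, whose algebra we read as $\F^{(n)}$.

\section{Canonical pairs and coefficient rings}

This section proves Theorem 1. Let $\A=(\F[[\nu]],*)$ be a quantization, and put $\ad F=\nu^{-1}[F,\cdot\,]_*$. A {\it lift} of a function is an element of $\A$ congruent to it modulo $\nu$. Products and inverses of lifts are taken in $\A$. If $U$ lifts an invertible function $u$, then $U$ is invertible, and $\nu^{-1}\log\Ad U$ is a derivation of $\A$ congruent to $\{\log u,\cdot\}$.

\hd{4.1 Canonical pairs} Put $\phi_c=\exp(i\nu D_c)p=p+i\nu-i\nu c/p+\cdots$. For lifts $P,Z$ of $p,z$, let
$$
E=[P,Z]-\nu\quad(M\ne S^1),\qquad
E=-i\big(Z^{-1}PZ-\phi_c(P)\big)\quad(M=S^1).
$$
Call $(P,Z)$ a {\it canonical pair} with parameter $c$ if $E=0$. For example, $(p,z)$ is such a pair in $\A_{B,c}$.

\begin{stm}{Lemma 4.1}
Every quantization has a canonical pair. Any two canonical pairs have the same parameter and are related by a self-equivalence.
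\end{stm}

{\bf Proof}. One always has $E=O(\nu^2)$. Let $k\ge1$ and $v=a\partial_p+b\partial_q$ with $a,b\in\F$. Change $P,Z,c$ by $\nu^kv(p)$, $\nu^kv(z)$, $\nu^k\epsilon$, up to $O(\nu^{k+1})$; take $\epsilon=0$ if $M\ne S^1$. Then $E$ changes by
\begin{equation}\label{Var}
\nu^{k+1}(a_p+b_q+\epsilon/p)+O(\nu^{k+2}).
\end{equation}
On $S^1$ this follows from $Z^{-1}aZ=a+i\nu a_p+O(\nu^2)$, from conjugating by $1+i\nu^kb$, and from $\phi_c=p+i\nu+O(\nu^2)$.

Every element of $\F$ has the form $a_p+b_q+\epsilon/p$. On $S^1$, the number $\epsilon$ is the mean value of its coefficient of $p^{-1}$. So $E$ can be removed order by order.

Now let two canonical pairs and their parameters agree modulo $\nu^k$. By (\ref{Var}), $\epsilon=0$ and $a_p+b_q=0$. The coefficient of $p^{-1}$ in $b$ is therefore constant, and integration gives
$$
v=\{F+\alpha\log p+\beta\log z,\ \cdot\,\},\qquad F\in\F,\quad\alpha,\beta\in\C,
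$$
with $\beta=0$ if $M\ne S^1$. So $v$ lifts to the derivation
$$
\delta=\ad F+\alpha\nu^{-1}\log\Ad P+\beta\nu^{-1}\log\Ad Z .
$$
Applying $\exp(\nu^k\delta)$ to the first pair makes the pairs agree modulo $\nu^{k+1}$. The product of these automorphisms converges. Lemma 4.1 is proven.

\hd{4.2 Taylor expansion} Fix a canonical pair with parameter $c$. For $x\in M$, put $w=z(x)$ and let $\W_x=\C[p,1/p][[q-x,\nu]]$ with the product $\star_c$.

\begin{stm}{Lemma 4.2}
There is a unique homomorphism of $\C[[\nu]]$-algebras $\iota_x:\A\to\W_x$ sending $(P,Z)$ to $(p,z)$. Modulo $\nu$ it is the Taylor expansion at $x$.
\end{stm}

{\bf Proof}. Let $\W=\C[z,p,1/p][[\nu]]$ with the product $\star_c$. The relation $E=0$ determines how $P^m$ is moved past $Z$. Hence $z^k\star_cp^m\mapsto Z^kP^m$ defines a homomorphism $\W\to\A$.

The two-sided ideal $I=(Z-w)\A+\nu\A$ satisfies $I^N=\sum_{k+l=N}\nu^l(Z-w)^k\A$. We claim that the elements $\nu^l(Z-w)^kP^m$ with $k+l=N$, $m\in\mathbb Z$, form a basis of $I^N/I^{N+1}$. They span by (\ref{Had}). Given a linear relation, reduce it modulo $\nu$. Since $z-w$ is not a zero divisor, the terms with $l=0$ vanish and the relation can be divided by $\nu$. Induction on $N$ proves the claim.

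The same holds in $\W$, so $\W\to\A$ is an isomorphism modulo $I^N$ for every $N$. The $I$-adic completion of $\W$ is $\W_x$, because $\star_c$ preserves the filtration by total degree in $q-x$ and $\nu$. This defines $\iota_x$. Any homomorphism as in the statement is $I$-adically continuous and prescribed on $\W$, so it is $\iota_x$. Lemma 4.2 is proven.

\hd{4.3 The centralizer} Let $B\subset\A$ be the centralizer of $Z$.

\begin{stm}{Lemma 4.3}
$B/\nu B=R$.
\end{stm}

{\bf Proof}. The derivation $d=\ad Z$ is congruent to $-z'\partial_p$, and $z'$ is invertible. So $B/\nu B\subset R$.

Suppose that every $f\in R$ has a lift $s(f)$ with $ds(f)\in\nu^k\A$; this is true for $k=1$. For $F$ with $dF\in\nu^k\A$, let $r(F)\in R$ be the coefficient of $p^{-1}$ in $\nu^{-k}dF$ modulo $\nu$. Subtracting leading terms successively gives
$$
F=s(f_0)+\nu s(f_1)+\dots+\nu^{k-1}s(f_{k-1})+\nu^kG,\qquad f_j\in R .
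$$
Since $\partial_pG$ has no term in $p^{-1}$, we get $r(F)=r(s(f_0))$. Thus $r$ descends to a linear map $R\to R$. By the Leibniz rule it is a derivation. It kills $z$ because $dZ=0$, so it is zero.

Hence $\nu^{-k}ds(f)\equiv z'\partial_pG$ for some $G\in\F$, and $d(s(f)+\nu^kG)\in\nu^{k+1}\A$. These corrections converge. Lemma 4.3 is proven.

\hd{4.4 The complete invariant} The map $\iota=(\iota_x):\A\to\prod_x\W_x$ is injective modulo $\nu$, hence injective. The centralizer of $z$ in $\prod_x\W_x$ is $J[[\nu]]$, as one sees from the leading term in $\nu$. So $\iota(B)=\iota(\A)\cap J[[\nu]]$.

In $\W_x$ one has
$$
\partial_q=\ad(p+c\log p)=\ad p+c\,\nu^{-1}\log\Ad p .
$$
Therefore $\partial_q$ preserves $\iota(\A)$ and $\iota(B)$. By Lemma 4.3, $\iota(B)$ is a coefficient ring, which we again denote by $B$. Also by Lemma 4.3, $\A$ is the closed span of the spaces $BP^m$. So $\iota$ maps $\A$ into $\A_{B,c}$. It is the identity modulo $\nu$, hence an equivalence.

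By Lemmas 4.1 and 4.2, $(B,c)$ depends only on the class of $\A$. For $\A=\A_{B',c'}$ with the pair $(p,z)$, the map $\iota$ is the inclusion, so $(B,c)=(B',c')$. This proves the first assertion of Theorem 1.

\hd{4.5 Continuous quantizations} The second assertion follows from the next statement and the continuity of $\star_c$.

\begin{stm}{Proposition 4.4}
If left multiplication by $Z$ is continuous, then $B=R[[\nu]]$. Thus $\iota$ is an equivalence from $*$ to $\star_c$ sending $(P,Z)$ to $(p,z)$.
\end{stm}

{\bf Proof}. Let $F=\sum\nu^kF_k\in\A$ commute with $Z$. By Lemma 4.3 and (\ref{Had}),
$$
F=\lambda(x)+(Z-z(x))*G_x,
$$
where $\lambda(x)\in\C[[\nu]]$ is the value of $\iota_xF$ at $q=x$. Write left multiplication by $Z$ as $z+\sum_{j\ge1}\nu^j\Lambda_j$. The coefficient of $\nu^k$ gives
$$
F_k-\sum_{j=1}^k\Lambda_j(G_{x,k-j})=\lambda_k(x)+(z-z(x))G_{x,k}.
$$

Let $R_2$ be the algebra of smooth (respectively holomorphic, polynomial) functions of $(x,q)\in M^2$. The continuous maps $\Lambda_j$, acting in $(p,q)$, preserve $R_2[p,1/p]$. So does division by $z(q)-z(x)$ of a function vanishing on the diagonal. By induction, $\lambda_k\in R$ and $G_{x,k}\in R_2[p,1/p]$.

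The homomorphism $F\mapsto\lambda$ from $B$ to $R[[\nu]]$ is the identity modulo $\nu$, hence bijective. It carries $\partial_q$ to a derivation of $R[[\nu]]$ which agrees with $d/dq$ on $z$, and therefore everywhere. So $\iota_xF$ is the Taylor series of $\lambda$ at $x$. Proposition 4.4 and Theorem 1 are proven.

\hd{4.6 Proof of Corollary 1} Passing to the opposite product and replacing $\nu$ by $-\nu$ respects equivalence. This operation fixes symmetric quantizations and turns $\star_{c(\nu)}$ into $\star_{c(-\nu)}$. By Theorem 1, a $\star$-product is therefore equivalent to a unique $\star_c$, and $c$ is even. Conversely, $\star_c$ is a $\star$-product for every even $c$.

\section{Twisting by derivations of $\C$}

This section proves Theorem 2. The construction imitates the conjugation of an algebraic variety by an automorphism of the ground field. Let $\F$ be any algebra of Theorem 2. Let $\star$ be a symmetric quantization of it: the Moyal product, or on $V$ a De Wilde--Lecomte product \cite{DL}.

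\hd{5.1 The twisted product} Let $\theta:\C\to\C$ be a ring derivation. It vanishes on algebraic numbers and can be prescribed arbitrarily on a transcendence basis. So there are $2^{\mathfrak c}$ choices of $\theta$.

Choose a vector space basis $(e_\alpha)$ of $\F$ containing $1$. Put
$$
\Theta\Big(\sum\lambda_\alpha e_\alpha\Big)=\sum\theta(\lambda_\alpha)e_\alpha,\qquad
T_\theta=\exp(\nu^2\Theta),\qquad \sigma_\theta=\exp(\nu^2\theta).
$$
Then $\sigma_\theta$ is a ring automorphism of $\C[[\nu]]$ fixing $\nu$, and $T_\theta(\lambda F)=\sigma_\theta(\lambda)T_\theta(F)$. It follows that
$$
F*_\theta G=T_\theta^{-1}(T_\theta F\star T_\theta G)
$$
is $\C[[\nu]]$-bilinear. Since $T_\theta$ is even in $\nu$ and fixes $1$, this is a symmetric quantization.

\hd{5.2 Derivations of $\F$}
\begin{stm}{Lemma 5.1}
A non-zero derivation $\theta$ of $\C$ does not extend to a ring derivation of $\F$.
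\end{stm}

{\bf Proof}. Take $u=z$ in the one-dimensional case. Otherwise take a non-constant real function $u$ on $Y$ or $V$. Then $f(u)\in\F$ for every entire function $f$. Choose points $x_j$ in a compact part of the phase space at which $u$ takes distinct values $w_j\in\mathbb Q(i)$.

Suppose that $D$ extends $\theta$. Write $f(u)=f(w_j)+f'(w_j)(u-w_j)+(u-w_j)^2g_j(u)$ with $g_j$ entire. Applying $D$ gives
$$
(Df(u))(x_j)=\theta(f(w_j))+f'(w_j)(Du)(x_j).
$$
So $\theta(f(w_j))$ is bounded in $j$, for every entire $f$.

On the other hand, $\theta$ is unbounded on every disc, because $\theta(Nt-r)=N\theta(t)$ for $N\in\mathbb Z$ and $r\in\mathbb Q(i)$. Consider the entire function
$$
f(\zeta)=\sum_ja_j\prod_{l<j}(\zeta-w_l),\qquad |a_j|\le1/j!\,.
$$
The value $f(w_j)$ depends only on the $a_l$ with $l\le j$, and it fills a disc as $a_j$ varies. So the $a_j$ can be chosen successively with $|\theta(f(w_j))|\ge j$. This contradiction proves Lemma 5.1.

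\hd{5.3 Proof of Theorem 2} Let $A$ be an equivalence from $*_\theta$ to $*_{\theta'}$. Then
$$
U=T_{\theta'}AT_\theta^{-1}=1+\nu U_1+\nu^2U_2+\cdots
$$
is a ring automorphism of $\star$, with additive $U_k$. On $\C$ it equals $\sigma_{\theta'}\sigma_\theta^{-1}$, so $U_1=0$ and $U_2=\theta'-\theta$ there.

At order $\nu$, the identity $U(F\star G)=UF\star UG$ says that $U_1$ is a derivation. Since $C_1$ is skew, its symmetric part at order $\nu^2$ is
$$
U_2(FG)=U_2(F)G+FU_2(G)+U_1(F)U_1(G).
$$
So $U_2-\frac12U_1^2$ is a ring derivation extending $\theta'-\theta$. Lemma 5.1 gives $\theta=\theta'$.

Thus there are at least $2^{\mathfrak c}$ classes. There are no more, because $\F$ has cardinality $\mathfrak c$. Theorem 2 is proven.

\section{M\"obius-invariance}

This section proves Theorem 3. Subsections 6.1 and 6.2 also apply to $\F^{(n)}$. Let $\A$ be an equivariant quantization.

\hd{6.1 The quantum moment map}
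\begin{stm}{Lemma 6.1}
There is a unique linear choice of lifts $\widehat X$ of the elements $X\in\g$ such that $L_X=\ad\widehat X$ and $[\widehat X,\widehat{X'}]=\nu\widehat{\{X,X'\}}$.
\end{stm}

{\bf Proof}. Let $\mathcal D_k$ be the space of derivations $\ad F+\nu^k\delta$, where $\delta$ is a derivation of $\A$. Clearly $L_X\in\mathcal D_1$. If $L_{X'}=\ad F+\nu^k\delta$, then
$$
[L_X,L_{X'}]\equiv\ad\big(L_XF-\nu^k\delta X\big)\pmod{\nu^{k+1}} .
$$
Since $\g=\{\g,\g\}$, every $L_X$ lies in all the $\mathcal D_k$.

The Poisson centre of $\F$ is $\C$. So $\ad F=O(\nu^k)$ implies $F\in\C[[\nu]]+\nu^k\A$. The approximations therefore converge after adjusting constants. We get $L_X=\ad\widehat X$, with $\widehat X$ unique modulo $\C[[\nu]]$.

As $H^1(\g,\C)=H^2(\g,\C)=0$, exactly one choice of the constants gives the commutation relations. These force $\widehat X\equiv X$. Lemma 6.1 is proven.

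\hd{6.2 Automatic continuity} The next argument uses a classical device from the theory of commuting operators; cf.\ \cite{JS}.

\begin{stm}{Lemma 6.2}
Every equivariant linear map $C:\g\otimes p^mR\to p^kR$ is continuous. In particular, left and right multiplication by $\widehat X$ are continuous.
\end{stm}

{\bf Proof}. We may assume $R\ne\C[q]$. By the closed graph theorem, it suffices to show that $\ell\circ C$ is continuous for a separating family of continuous functionals $\ell$.

Suppose that $\Delta\in U(\g)$ satisfies $\ell\circ\Delta=0$ on $p^kR$. Then $\ell\circ C$ vanishes on $\Delta(\g\otimes p^mR)$. It is therefore continuous as soon as this range contains a closed subspace of finite codimension.

For $M=\R$ or $\mathcal H$, let $\ell$ be evaluation at $q=w$, and let $\Delta=L_{p(q-w)}+k$. In the basis $p(q-w)^j$, $j=0,1,2$, of $\g$, the action of $\Delta$ on $\g\otimes p^mR$ is a direct sum of operators $(q-w)\partial_q-l$ with $l\in\mathbb Z$. The range of such an operator contains every $h\in(q-w)^{|l|+1}R$. A preimage is
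$$
\int_0^1t^{-l-1}h\big(w+t(q-w)\big)\,dt .
$$

For $S^1$ and $Y$, take the subalgebra of $\g$ which generates the rotations, respectively the unitary group $U(n+1)$. It acts transitively on the base and preserves its standard measure. The sum $\Delta_0$ of the squares of a real basis is elliptic on $\g\otimes p^mR$, and is elliptic and self-adjoint on $p^kR\cong R$. Let $\ell$ be the pairing with an eigenfunction of eigenvalue $\lambda$, and let $\Delta=\Delta_0-\lambda$. These $\ell$ separate points, and $\Delta$ has closed range of finite codimension.

Finally, the maps $X\otimes F\mapsto\widehat X*F$ and $X\otimes F\mapsto F*\widehat X$ are equivariant, and so are their components. Lemma 6.2 is proven.

\hd{6.3 Normal form} Let $P,H,K$ be the lifts of $p,pq,pq^2$ given by Lemma 6.1. They satisfy
$$
[P,H]=\nu P,\qquad [P,K]=2\nu H,\qquad [H,K]=\nu K .
$$
Put $Q=(H-\nu/2)P^{-1}$, so that $[P,Q]=\nu$. Left multiplication by $P^{-1}$ is continuous, by Lemma 6.2 and a geometric series in $\nu$. Hence so is left multiplication by $Q$.

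Proposition 4.4 now gives an equivalence $\Sigma$ from $\A$ to the Moyal product which sends $(P,Q)$ to $(p,q)$. On $S^1$, apply it to the canonical pair $(iQP,Q)$, whose parameter is $0$, and to the same pair for the Moyal product in the coordinates of 2.4. This also shows that the two Moyal products on $S^1$ are equivalent.

We have $\Sigma H=q\star p+\nu/2=pq$. The commutation relations become
$$
\partial_q\Sigma K=2pq,\qquad (q\partial_q-p\partial_p)\Sigma K=\Sigma K .
$$
Hence $\Sigma K=pq^2+\gamma/p$ for some $\gamma\in\nu\C[[\nu]]$. Computing with (\ref{Moy}) gives
\begin{equation}\label{Cas}
\tfrac12(PK+KP)-H^2=\gamma+\nu^2/4 .
\end{equation}
By the uniqueness in Lemma 6.1, $\gamma$ is invariant under equivariant equivalence.

\hd{6.4 The intertwiner} Let $X\mapsto X_\gamma$ be the linear map sending $(p,pq,pq^2)$ to $(p,pq,pq^2+\gamma/p)$. In the Moyal algebra, the $X_\gamma$ satisfy the relations of 6.3. Moreover $\ad p=L_p$, $\ad(pq)=L_{pq}$, and
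\begin{equation}\label{Act}
\ad\Big(pq^2+\frac\gamma p\Big)=L_{pq^2}+\frac{\nu^2}4\partial_p^2\partial_q
-\gamma\sum_{l\ge0}\Big(\frac\nu2\Big)^{2l}p^{-2l-2}\partial_q^{2l+1}.
\end{equation}

The map $S_\gamma$ commutes with $L_p$ and $L_{pq}$. On $p^mR$, the operator $L_{pq^2}$ acts as $L^{(m)}=q^2\partial_q-2mq$, and
$$
\partial_q^{2j}L^{(m)}-L^{(m-2j)}\partial_q^{2j}=2j(2j-2m-1)\partial_q^{2j-1}.
$$
Comparing the coefficients of $p^{m-2j}f^{(2j-1)}$, we see that (\ref{Rec}) means exactly
$$
S_\gamma L_X=(\ad X_\gamma)S_\gamma,\qquad X\in\g .
$$

So $\star^\gamma$ is equivariant. Its moment map is $S_\gamma^{-1}X_\gamma$, and its invariant (\ref{Cas}) is $\gamma+\nu^2/4$. Furthermore, $S_\gamma^{-1}\Sigma$ is an equivariant equivalence from $\A$ to $\star^\gamma$. This proves the first part of Theorem 3.

\hd{6.5 The differential class} Suppose that $\A$ is differential, and put $W=\Sigma^{-1}=\sum\nu^kW_k$. Fix a value $w$ of $q$ and put $g=q-w$.

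We claim that $p^{-m}W_k(p^mg^j)$ is a polynomial in $m\in\mathbb Z$ with coefficients in $\F$. Indeed, the identity $W(p\star F)=W(p)*W(F)$ gives
$$
W_k(pF)-pW_k(F)=-\tfrac12W_{k-1}(F_q)+\sum_{l<k}\Lambda_{k-l}W_l(F),
$$
where the $\Lambda_i$ are differential operators. By induction on $k$, the first difference in $m$ of $p^{-m}W_k(p^mg^j)$ is a polynomial. The claim follows.

Take $X=pg^2\in\g$. By (\ref{Act}) and the relation $L_XW=W\ad X_\gamma$,
$$
L_XW(p^mg)=(1-2m)W(p^mg^2)+\Big(\frac{\nu^2}4m(m-1)-\gamma\Big)W(p^{m-2}).
$$
The left side vanishes at $q=w$. Divide by $p^m$ and put $q=w$. At each order in $\nu$ this is a polynomial identity in $m$, so it also holds at $m=1/2$. There it reads
$$
(\gamma+\nu^2/16)\big(p^{-2}+O(\nu)\big)=0 .
$$
Hence $\gamma=-\nu^2/16$. Since $\widetilde\star$ is differential and equivariant, it represents this class. Theorem 3 is proven.

\section{Multi-dimensional case}

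This section proves Theorem 4. Put $\F=\F^{(n)}$. We use the following result \cite{Gu}: {\it every continuous symmetric Hochschild $2$-cocycle on $R=C^\infty(Y)$, with values in $R$, is the coboundary of a continuous map.}

The same then holds for $\F$. Indeed, a continuous symmetric cocycle on $\F$ defines a commutative square-zero extension of $\F$. On $R\times R$ the cocycle has finitely many components, so the extension splits continuously over $R$. Any lift of $p$ is invertible and extends this splitting to $R[p,1/p]$.

The Euler field acts trivially on the cohomology of differential forms with coefficients in $\F$. This cohomology is therefore $H^*(Y;\C)\otimes\Lambda(dp/p)$. As $n\ge1$, we get
\begin{equation}\label{DR}
H^1=\C\,dp/p,\qquad H^2=0 .
\end{equation}

\hd{7.1 Continuous quantizations} We can now run the standard induction; cf.\ \cite{GR}. Let a continuous quantization agree with the Moyal product modulo $\nu^k$. The difference of the terms of order $k$ is a continuous Hochschild cocycle. Its symmetric part is a coboundary, which is removed by a continuous equivalence $1+\nu^kA$. Its skew part is a bivector field $\beta$ with coefficients in $\F$.

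For $k=1$ we have $\beta=0$. For $k\ge2$, the Jacobi identity shows that the $2$-form corresponding to $\beta$ is closed. By (\ref{DR}), $\beta$ is the Lie derivative of the Poisson tensor along a vector field $v$ with coefficients in $\F$.

Conjugation by $\exp(t\nu^{k-1}v)$ leaves the terms of order less than $k$ unchanged, and for a suitable constant $t$ it removes $\beta$. The new symmetric part is removed as before. The product of all these equivalences converges, which proves the first assertion.

\hd{7.2 Equivariance implies continuity} Let $*$ be equivariant, and let $A=\sum\nu^kA_k$ be right multiplication by some $G\in\F$. It commutes with left multiplication by $\widehat X$, which is continuous by Lemma 6.2.

Suppose that the $A_j$ with $j<k$ are continuous. Then the commutator of $A_k$ with pointwise multiplication by any $X\in\g$ is continuous. Since $p\in\g$, the same holds for the functions $u_i=X_i/p$, where $(X_i)$ is a real basis of $\g$.

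The $u_i$ embed $Y$ in a Euclidean space. So for $x\in Y$ we can write $f=f(x)+\sum(u_i-u_i(x))f_i$, with $f_i$ depending linearly and continuously on $f\in R$. On the fibre over $x$,
$$
A_k(p^mf)=f(x)A_k(p^m)+\sum_i[A_k,u_i](p^mf_i).
$$
By the closed graph theorem, $A_k$ is continuous. Left multiplication is treated in the same way. Separately continuous bilinear maps of Fr\'echet spaces are continuous, so $*$ is continuous.

\hd{7.3 Rigidity of the moment map} By 7.1 and 7.2, we may transport the elements $\widehat X$ to the Moyal algebra. It remains to move them to the elements $X$ by a self-equivalence.

Suppose $\widehat X=X+\nu^kb(X)+O(\nu^{k+1})$. The commutation relations give
$$
b(\{X,X'\})=L_Xb(X')-L_{X'}b(X).
$$
So $X\mapsto b(X)(y)$ is a character of the stabilizer in $\g$ of the vector $y\ne0$. This stabilizer is the semidirect product of $sp_{2n}$ and a Heisenberg algebra. It is perfect for $n\ge1$, so the character vanishes.

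The vector fields $L_X$ span every tangent space. Hence $b(X)=\omega(L_X)$ for a $1$-form $\omega$ with coefficients in $\F$, and the identity above says that $d\omega=0$. By (\ref{DR}), $b(X)=\{X,F\}$ with $F\in\F+\C\log p$.

The derivation $\ad F$ of the Moyal product preserves $\F[[\nu]]$, and $\exp(\nu^k\ad F)$ sends $\widehat X$ to $X+O(\nu^{k+1})$. In the limit we obtain an equivalence sending each $\widehat X$ to $X$. It is equivariant, since $\ad X=L_X$ in the Moyal algebra. Theorem 4 is proven.

\section{Discussion}

\hd{8.1 The cocycle $J_7$} The argument for non-equivalence in \cite[Section 5]{Ov} rests on the non-triviality of the cocycle
$$
J_7(f,g)=f'''g^{(4)}-f^{(4)}g'''
$$
on the Lie algebra of vector fields. This does not exclude an equivalence whose terms of lower order contribute quadratically. In fact, $\{p^{-2}f''',p^{-2}g'''\}=-2p^{-5}J_7(f,g)$.

\hd{8.2 Open questions} Theorem 1 gives a complete invariant and Theorem 2 counts its values, but we have no explicit list of the coefficient rings. The examples of Section 5 use the axiom of choice. On $\F^{(n)}$ and $C^\infty(V)$ we have counted the discontinuous quantizations but have not classified them. We do not know whether each of them is isomorphic, as a ring, to a differential one.

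\end{document}
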